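\documentclass[12pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}^d}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PI}{\mathbb{P}_{\mathrm{IIC}}}
\newcommand{\EI}{\mathbb{E}_{\mathrm{IIC}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oo}{\bm{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short construction of the incipient infinite cluster]{A short construction of the incipient infinite cluster for Gaussian free fields on metric graphs}
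\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Ding (2024) considered four ways of conditioning the Gaussian free field on the metric graph $\Zt$ so that the level-set cluster of the origin is large:
\begin{enumerate}
\item the critical cluster reaches the boundary of a large box;
\item a slightly supercritical cluster is infinite;
\item the critical cluster contains a distant vertex;
\item the critical cluster has large capacity.
\end{enumerate}
For $d\ge3$ with $d\ne6$, they proved that all four have the same limit, in which the cluster is infinite and one-ended. We give a short proof of this theorem. It is the same in every dimension $d\ge 3$, including $d=6$, and it uses neither quasi-multiplicativity nor sharp one-arm estimates. We express each conditioning through the sign of the field at the origin and expand a Gaussian density to first order in its mean. This also yields a formula for the limit, and allows the box in (1) to be replaced by any distant finite set.
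\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the incipient infinite cluster (IIC) of the Gaussian free field (GFF) on the metric graph $\Zt$, where $d\ge3$. We start with the model. The metric graph is obtained from $\Z^d$ by turning each edge into a segment of length $d$. The GFF is the random continuous function $\phi$ on $\Zt$ with the following law.
\begin{enumerate}
\item The values $\{\phi_x\}_{x\in\Z^d}$ are centered and jointly Gaussian. Their covariance is the Green's function $G(x,y)$ of simple random walk.
\item Given these values, $\phi$ runs along the edges as independent bridges of a Brownian motion with variance $2$ per unit time.
\end{enumerate}
By the work of Le Jan \cite{LeJan} and Lupu \cite{Lupu}, $\frac12\phi^2$ is also the occupation field of the loop soup of intensity $\frac12$ on $\Zt$, and the loop clusters are the connected components of $\{\phi\ne0\}$.

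Let $\oo$ be the origin, let $|\cdot|$ be the supremum norm, and put $B(N):=\{x\in\Z^d:|x|\le N\}$ and $\partial B(N):=\{x\in\Z^d:|x|=N\}$. Let $\cC^{\ge h}(\oo)$ be the component of $\oo$ in the level-set $\{\phi\ge h\}$. We write $\oo\xleftrightarrow{\ge h}A$ if this component meets $A$, and $\oo\xleftrightarrow{\ge h}\infty$ if it is unbounded. Lupu \cite{Lupu} showed that the last event has positive probability exactly when $h<0$. The critical level $h=0$ is by now well understood. We refer to \cite{DW,CDhigh,CDone,DPRlow,RSZ} for one-arm probabilities, to \cite{DPRcap,DPRexp} for cluster capacities, and to \cite{CDscaling} for the scaling limit when $3\le d\le5$.

\subsection{Incipient infinite cluster}
An IIC describes a critical cluster forced to be infinite. Since this event has probability zero, one has to take a limit, as was first done for Bernoulli percolation by Kesten \cite{Kesten} in the plane and later by van der Hofstad and J\'arai \cite{HJ} in high dimensions. For the GFF, Cai and Ding \cite{CD} studied the following four types of limits:
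\begin{align}
&\lim_{N\to\infty}\PP\big(\mathsf F\mid\oo\xleftrightarrow{\ge0}\partial B(N)\big),\label{type1}\\
&\lim_{h\downarrow0}\PP\big(\mathsf F\mid\oo\xleftrightarrow{\ge-h}\infty\big),\label{type2}\\
&\lim_{x\in\Z^d,\,x\to\infty}\PP\big(\mathsf F\mid\oo\xleftrightarrow{\ge0}x\big),\label{type3}\\
&\lim_{T\to\infty}\PP\big(\mathsf F\mid\capa(\cC^{\ge0}(\oo))\ge T\big).\label{type4}
\end{align}
Here $\capa$ is the capacity (see Section \ref{sec:BM}), and $\mathsf F$ is an increasing cylinder event, that is, $\mathsf F=\bigcap_{j=1}^k\{\phi_{v_j}\ge a_j\}$ with $v_j\in\Zt$ and $a_j\in\mathbb R$. For $d\ne6$, the next statement is their main theorem \cite[Theorem 1.1]{CD}.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a probability measure $\PI$ on the continuous functions on $\Zt$ such that, for every increasing cylinder event $\mathsf F$, the four limits \eqref{type1}--\eqref{type4} exist and equal $\PI(\mathsf F)$. Under $\PI$, the cluster $\cC^{\ge0}(\oo)$ is almost surely infinite and one-ended: for every $N$, the set $\cC^{\ge0}(\oo)\setminus B(N)$ has exactly one unbounded component.
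\end{theorem}

The proof identifies the limit. A \emph{cluster} of a continuous function $\psi$ on $\Zt$ is a connected component of $\{\psi\neq0\}$. Let $\Bt(n)$ be the union of the edges with both endpoints in $B(n)$. A functional $F(\psi)$ is \emph{local} if it is bounded, measurable and depends only on the restriction of $\psi$ to some $\Bt(n)$. With $e_n$ the equilibrium measure of $\Bt(n)$, we put
\begin{equation}\label{defX}
X_n:=\sum\nolimits_{z\in\partial B(n)}e_n(z)\,\phi_z .
\end{equation}

\begin{theorem}\label{thm:extra}
For every $d\ge3$, the following hold.
\begin{enumerate}
\item If $F$ is local and depends only on $\Bt(n)$, then
\[
\EI\big[F(|\phi|)\big]=\sqrt{\tfrac{\pi}{2}G(\oo,\oo)}\;\EE\big[F(|\phi|)\sgn(\phi_{\oo})X_n\big].
\]
Under $\PI$ and given $|\phi|$, the cluster of $\oo$ is positive and the other clusters have independent fair signs.
\item If $F$ is local, then $\EE[F(\phi)\mid\oo\xleftrightarrow{\ge0}A]\to\EI[F(\phi)]$ as $\min_{x\in A}|x|\to\infty$, where $A$ ranges over the finite non-empty subsets of $\Z^d$.
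\end{enumerate}
\end{theorem}

The proof in \cite{CD} adapts the contraction scheme of Basu and Sapozhnikov \cite{BS}. Its main input is the quasi-multiplicativity established in \cite{CDqm}, which rests on the sharp one-arm estimates of \cite{CDhigh,CDone}; this is why $d=6$ is excluded there. We use none of these results. Apart from textbook material, we need only the five basic properties of the GFF listed in Section \ref{sec:prelim}.

Our argument has three parts. First, if the boundary values of the field are non-negative, then by symmetry the indicator that $\oo$ is connected to the boundary may be replaced by $\sgn(\phi_{\oo})$ in any expectation involving only $|\phi|$. The expectation thus becomes a finite-dimensional Gaussian integral. When the mean of the field near $\oo$ is small and almost constant, this integral is almost proportional to the mean, and the mean cancels in the conditional expectation. This gives the limit of $|\phi|$ for Types (1)--(3), and Type (4) follows from Type (2) by a Tauberian theorem. Second, the formula for the limit and H\"older's inequality show that there is only one end. Third, once there is only one infinite cluster, the signs can be put back locally.

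\textbf{Related results and sources of ideas.} Besides \cite{CD}, the closest work is that of Werner \cite{Werner}. From a switching identity, he obtained a short proof that the Type (3) limit of $\phi^2$ exists for all $d\ge3$. He described it as the occupation field of a reweighted loop soup together with one Brownian excursion from $\oo$ to infinity, and he also treated variants of this measure and the link with random interlacements. We neither use nor reprove these results; by Theorem \ref{thm:main}, his description applies to all four types. To our knowledge, \cite{CD} contains the only earlier proof of the whole statement, and Types (1) and (4) are new for $d=6$. For high-dimensional Bernoulli percolation, conditioning on a connection to an arbitrary distant set was carried out by other methods in \cite{CCHS}. The results of \cite{CD} on volume growth are not considered here.

Several ingredients of our proof are borrowed. Writing a connection probability as an expected sign goes back to \cite{Lupu,DW}. Exploring the negative clusters of the target, so as to create non-negative boundary values, is the starting point of \cite{CDone}, which builds on \cite{LW}. The isomorphism with interlacements was used in \cite{DPRcap} to compute the Laplace transform of the cluster capacity, and variables like $X_n$ appear in the differential formulas of \cite{DPRexp}. Treating $|\phi|$ before the signs follows \cite{CD}.

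\textbf{Conventions for constants.} The positive constants $C,c$ may vary between occurrences. They depend on $d$ and on any parameter shown in parentheses. In Section \ref{sec:conv}, the constants implicit in $O(\cdot)$ may depend on $d$ and $m$.

\subsection{Organization of the paper}
Section \ref{sec:prelim} lists the known facts that we use. Section \ref{sec:IIC} defines the limit, reduces both theorems to two propositions (Section \ref{sec:signs}), and proves these propositions (Sections \ref{sec:conv} and \ref{sec:end}).

\section{Preliminaries}\label{sec:prelim}

Throughout, $D$ denotes a compact subset of $\Zt$ with finitely many components. We draw $\Zt$ inside $\mathbb R^d$ in the usual way.

\subsection{Brownian motion on $\Zt$}\label{sec:BM}
Let $S$ be Brownian motion on $\Zt$, with law $P_v$ and expectation $E_v$ when started at $v$, and let $\tau_D$ be its hitting time of $D$. The covariance of $\phi$ is the Green's function $G$ of $S$, which is comparable to $(1+|v-w|)^{2-d}$. The Green's function killed on $D$ is
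\[
G_D(v,w)=G(v,w)-E_v\big[G(S_{\tau_D},w);\tau_D<\infty\big].
\]
Hence, if $n\ge2m$ and either $D=\partial B(n)$ or $D\cap\Bt(n)=\emptyset$, then
\begin{equation}\label{green}
0\le G(v,w)-G_D(v,w)\le Cn^{2-d},\qquad v,w\in B(m).
\end{equation}
The equilibrium measure $e_D$ is the measure on the boundary of $D$ satisfying
\begin{equation}\label{equil}
\sum\nolimits_z e_D(z)G(z,v)=P_v(\tau_D<\infty),\qquad v\in\Zt .
\end{equation}
Its total mass $\capa(D)$ is increasing in $D$, and $\capa(\Bt(n))\le Cn^{d-2}$.

Finally, let $u\ge0$ be a function on $B(n)$ that is discrete harmonic on $B(n-1)$. If $n\ge C(m)$, then the gradient estimate and Harnack's inequality \cite[Theorems 6.3.8 and 6.3.9]{LL} give
\begin{equation}\label{harnack}
|u(v)-u(\oo)|\le C(m)\,u(\oo)/n,\qquad v\in B(m).
\end{equation}

\subsection{Properties of the GFF}
Let $\cC(v)$ be the cluster containing $v$, and write $v\lr A$ if $\cC(v)$ meets $A$. These notions depend only on the absolute value of the field, which is $\phi$ unless we say otherwise. Let $\phi^D$ be the GFF with zero values on $D$, whose covariance is $G_D$.

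A Brownian bridge almost surely has no local extremum at a prescribed level. So for fixed $h$, the field $\psi=\phi+h$ almost surely satisfies:
\begin{equation}\label{regular}
\text{no vertex is a zero of $\psi$, and $\psi$ takes both signs near each of its zeros.}
\end{equation}
In this case the component of $\oo$ in $\{\psi\ge0\}$ is the closure of the cluster of $\oo$ if $\psi_{\oo}>0$, and is empty otherwise. We use this without further comment.

\smallskip\noindent\textbf{(F1) Strong Markov property} (\cite[Section 3]{Lupu}, \cite[Theorem 8]{DW}). Let $\cD$ be a random compact set with finitely many components, such that for every open $O$ the event $\{\cD\subset O\}$ is determined by the field on $O$. Let $\cF_{\cD}$ be the $\sigma$-field of $\cD$ and the values on it. Given $\cF_\cD$, the field has the law of $u+\phi^{\cD}$, where
\begin{equation}\label{defu}
u(v)=\EE[\phi_v\mid\cF_\cD]=E_v\big[\phi_{S_{\tau_\cD}};\tau_\cD<\infty\big].
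\end{equation}

\noindent\textbf{(F2) Signs} (\cite{Lupu} for $h=0$, \cite[Theorem 2.4]{Sz16} for $h>0$). Let $h\ge0$. Given $|\phi+h|$, the bounded clusters of $\phi+h$ have independent fair signs, and the unbounded ones are positive. If $h=0$, all clusters are bounded.

\smallskip\noindent\textbf{(F3) Two-point function} (\cite[Proposition 5.2]{Lupu}). For vertices $v,w\notin D$, where $D$ is empty or a finite set of vertices,
\[
\PP\big(v\lr w\text{ for }\phi^D\big)=\frac2\pi\arcsin\frac{G_D(v,w)}{\sqrt{G_D(v,v)G_D(w,w)}} .
\]

\subsection{Isomorphism theorems}
Loops and interlacements enter only through the next two facts. The first comes from discarding the loops that hit $D$.

\smallskip\noindent\textbf{(F4) Monotonicity} (\cite[Proposition 2.1]{Lupu}). The fields $\phi^D$ and $\phi$ can be coupled so that $|\phi^D|\le|\phi|$ everywhere.

\smallskip\noindent\textbf{(F5) Interlacements} (\cite{Sz12}, \cite[Section 6]{Lupu}; see also \cite{DPRcap}). For $h>0$, let $\ell$ be the local time field of random interlacements on $\Zt$ at level $h^2/2$, independent of $\phi$. Then $\ell$ is continuous, every component of $\{\ell>0\}$ is unbounded,
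\[
\PP(\ell\equiv0\text{ on }D)=e^{-h^2\capa(D)/2},
\]
and the field $\sqrt{\phi^2+2\ell}$ has the law of $|\phi+h|$.

\smallskip
We record a standard consequence of (F1) and (F4).

\begin{lemma}\label{lem:other}
Let $a,v\in\Z^d$ and $A\subset\Z^d$. If $W\ge0$ is determined by $\cC(a)$ and the values of $\phi$ on it, then
\[
\EE[W;\,v\nlr a,\ v\lr A]\le\EE[W]\,\PP(v\lr A).
\]
\end{lemma}
\begin{proof}
Apply (F1) to the closure $\cD$ of $\cC(a)$. Since $\phi$ vanishes on the boundary of $\cD$, the field outside $\cD$ has the conditional law of $\phi^\cD$. By (F4), on $\{v\nlr a\}$ the conditional probability of $\{v\lr A\}$ is at most $\PP(v\lr A)$.
\end{proof}

\section{Existence and equivalence of the four IICs}\label{sec:IIC}

We first define the limit of $|\phi|$. Recall $X_n$ from \eqref{defX}. By \eqref{equil},
\begin{equation}\label{cov}
\EE[X_n\phi_v]=1\ \text{ for all }v\in\Bt(n),\qquad\EE[X_n^2]=\capa(\Bt(n))\le Cn^{d-2}.
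\end{equation}
By (F2), for each $a\in B(n)$,
\begin{equation}\label{defY}
Y_n(a):=\sum\nolimits_{z\in\partial B(n)}e_n(z)\,|\phi_z|\,\one_{\{a\lr z\}}=\EE\big[\sgn(\phi_a)X_n\bigm||\phi|\big].
\end{equation}
For a local $F$ depending only on $\Bt(m)$ and for $n\ge m$, put
\begin{equation}\label{defnu}
\nu(F):=\EE\big[F(|\phi|)\sgn(\phi_{\oo})X_n\big]=\EE\big[F(|\phi|)\,Y_n(\oo)\big].
\end{equation}
By \eqref{cov}, the Gaussian variable $X_n-X_m$ is uncorrelated with the field on $\Bt(m)$, hence independent of it. So the first expression in \eqref{defnu} does not depend on $n$. The second one shows that $\nu$ is positive. Also $\EE[X_n\mid\phi_a]=\phi_a/G(\oo,\oo)$ by \eqref{cov}, so
\begin{equation}\label{mass}
\EE[Y_n(a)]=\nu(1)=\big(\tfrac\pi2G(\oo,\oo)\big)^{-1/2},\qquad a\in B(n).
\end{equation}
By Kolmogorov's extension theorem, there is a probability measure $\QQ$ on continuous functions $\omega:\Zt\to[0,\infty)$ with $\QQ[F]=\nu(F)/\nu(1)$ for all local $F$. Note that $\omega_{\oo}>0$ almost surely.

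We \emph{define} $\PI$ as follows: sample $\omega$ from $\QQ$, give the cluster of $\oo$ the sign $+$, and give the other clusters independent fair signs. Both theorems will follow from the next two propositions.

\begin{proposition}\label{prop:conv}
For every local $F$, each of the following converges to $\QQ[F]$:
\begin{enumerate}
\item[(a)] $\EE\big[F(|\phi+h|)\bigm|\oo\xleftrightarrow{\ge-h}\infty\big]$, as $h\downarrow0$;
\item[(b)] $\EE\big[F(|\phi|)\bigm|\capa(\cC^{\ge0}(\oo))\ge T\big]$, as $T\to\infty$;
\item[(c)] $\EE\big[F(|\phi|)\bigm|\oo\xleftrightarrow{\ge0}A\big]$, for finite non-empty $A\subset\Z^d$, as $\min_{x\in A}|x|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:end}
$\QQ$-almost surely, $\cC(\oo)$ is the only unbounded cluster, and for every $N$ the set $\cC(\oo)\setminus B(N)$ has exactly one unbounded component.
\end{proposition}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:extra} assuming the propositions}\label{sec:signs}
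Let $(\PP_i)$ be one of the three families of conditional laws in Proposition \ref{prop:conv}, viewed as laws of $\psi$, where $\psi=\phi+h$ in (a) and $\psi=\phi$ in (b) and (c). Each conditioning event is the intersection of $\{\psi_{\oo}>0\}$ with an event determined by $|\psi|$. So by (F2), under $\PP_i$ and given $|\psi|$, the cluster of $\oo$ is positive and the other bounded clusters have independent fair signs. The same holds under $\PI$ by definition.

Fix a local $F$ with $|F|\le1$ that depends only on $\Bt(m)$, and let $n>m$. By an \emph{$n$-component} we mean a component of $\{\psi\ne0\}\cap\Bt(n)$. Let $F_n(|\psi|)$ be the average of $F$ when the $n$-component of $\oo$ gets the sign $+$ and the other $n$-components get independent fair signs. Let $\mathsf U_n$ be the event that every $n$-component meeting both $B(m)$ and $\partial B(n)$ contains $\oo$. Both $F_n$ and $\mathsf U_n$ depend only on the restriction of $|\psi|$ to $\Bt(n)$.

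On $\mathsf U_n$, each $n$-component that meets $\Bt(m)$ and does not contain $\oo$ avoids $\partial B(n)$, and so is an entire bounded cluster. Therefore, on $\mathsf U_n$, the conditional expectation of $F(\psi)$ given $|\psi|$ is $F_n(|\psi|)$, under $\PP_i$ and under $\PI$ alike. It follows that
\[
\big|\EE_i[F]-\EI[F]\big|\le\big|\EE_i[F_n;\mathsf U_n]-\QQ[F_n;\mathsf U_n]\big|+\PP_i(\mathsf U_n^c)+\QQ(\mathsf U_n^c).
\]
By Proposition \ref{prop:conv}, the right-hand side converges to $2\QQ(\mathsf U_n^c)$ along the family. By Proposition \ref{prop:end}, $\QQ$-almost surely every vertex of $B(m)$ that lies in an unbounded cluster is joined to $\oo$ by a path in that cluster. Hence $\mathsf U_n$ holds for all large $n$, and $\QQ(\mathsf U_n^c)\to0$. We conclude that
\begin{equation}\label{allF}
\EE_i[F(\psi)]\longrightarrow\EI[F]\qquad\text{for every local }F .
\end{equation}
This proves Theorem \ref{thm:extra} and identifies the limits \eqref{type1}, \eqref{type3} and \eqref{type4}.

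By \eqref{allF} for the family (c), every local event that is null for $\PP$ is null for $\PI$. In particular, the one-point marginals of $\PI$ have no atoms. For Type (2), note that if $0<h<\eta$ and $\psi=\phi+h$, then
\[
\bigcap\nolimits_j\{\psi_{v_j}\ge a_j+\eta\}\subset\bigcap\nolimits_j\{\phi_{v_j}\ge a_j\}\subset\bigcap\nolimits_j\{\psi_{v_j}\ge a_j\}.
\]
Letting $h\downarrow0$ in \eqref{allF} and then $\eta\downarrow0$ identifies the limit \eqref{type2}.

For the same reason, \eqref{regular} holds $\PI$-almost surely. So $\cC^{\ge0}(\oo)$ differs from $\cC(\oo)$ only by the tips of its dangling segments, and it is infinite and one-ended by Proposition \ref{prop:end}. \qed

\subsection{Proof of Proposition \ref{prop:conv}}\label{sec:conv}
Let $F$ depend only on $\Bt(m)$. By linearity we may assume $\frac12\le F\le1$. All three limits come from the following expansion.

\begin{lemma}\label{lem:linear}
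Let $\psi$ be a field on $\Bt(m)$ whose vertex values are Gaussian with mean $u$ and covariance $\Sigma$, and are joined by independent bridges as in the definition of $\phi$. Suppose that $\epsilon\le c(m)$ and that, for all $v,w\in B(m)$,
\[
0\le u(\oo)\le\epsilon,\qquad|u(v)-u(\oo)|\le\epsilon\,u(\oo),\qquad|\Sigma(v,w)-G(v,w)|\le\epsilon .
\]
Then $\EE\big[F(|\psi|)\sgn(\psi_{\oo})\big]=u(\oo)\big(\nu(F)+O(\epsilon)\big)$.
\end{lemma}
\begin{proof}
Let $f(y)$ be the conditional expectation of $F(|\psi|)\sgn(\psi_{\oo})$ given that the vertex values are $y\in\mathbb R^{B(m)}$. The function $f$ is odd, is bounded by $1$, and does not depend on $(u,\Sigma)$. The quantity to be estimated is
\[
\Phi(u,\Sigma):=\int f(y)\,p_{u,\Sigma}(y)\,dy,
\]
where $p_{u,\Sigma}$ is the Gaussian density. The matrix $\Gamma:=(G(v,w))_{v,w\in B(m)}$ is positive definite. Differentiating the density, we see that the first and second derivatives of $\Phi$ are $O(1)$ in a neighborhood of $(0,\Gamma)$. As $f$ is odd, $\Phi(0,\Sigma)=0$. Hence, with $\one$ the all-ones vector,
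\[
\Phi(u,\Sigma)=\int_0^1u\cdot\nabla_u\Phi(tu,\Sigma)\,dt=u(\oo)\big(\one\cdot\nabla_u\Phi(0,\Gamma)+O(\epsilon)\big).
\]
Finally, $\Gamma^{-1}\one=e_m$ by \eqref{equil}, so
\[
\one\cdot\nabla_u\Phi(0,\Gamma)=\int f(y)\,(e_m\cdot y)\,p_{0,\Gamma}(y)\,dy=\nu(F).\qedhere
\]
\end{proof}

\textbf{Proof of (a).} By (F2), the conditional expectation of $\sgn(\phi_{\oo}+h)$ given $|\phi+h|$ is the indicator that the cluster of $\oo$ for $\phi+h$ is unbounded. Lemma \ref{lem:linear} with $u\equiv h=\epsilon$ therefore gives
\begin{equation}\label{super}
\EE\big[F(|\phi+h|);\,\oo\xleftrightarrow{\ge-h}\infty\big]=\EE\big[F(|\phi+h|)\sgn(\phi_{\oo}+h)\big]=h\,\nu(F)+O(h^2).
\end{equation}
Dividing by the same expansion for $F=1$ proves (a).

\smallskip
\textbf{Proof of (b).} Let $\mathcal K$ be the closure of $\cC(\oo)$, and take $\ell$ as in (F5). The cluster of $\oo$ for $\sqrt{\phi^2+2\ell}$ is unbounded if and only if $\ell\not\equiv0$ on $\mathcal K$. Thus the left-hand side of \eqref{super} equals $\EE[F(\sqrt{\phi^2+2\ell});\,\ell\not\equiv0\text{ on }\mathcal K]$. Outside an event of probability $O(h^2)$, the field $\ell$ vanishes on $\Bt(m)$, and then $F(\sqrt{\phi^2+2\ell})=F(|\phi|)$. Integrating out $\ell$ and writing $\lambda=h^2/2$, we get
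\begin{equation}\label{laplace}
\EE\big[F(|\phi|)\big(1-e^{-\lambda\capa(\mathcal K)}\big)\big]=\sqrt{2\lambda}\,\nu(F)+O(\lambda).
\end{equation}
The left-hand side is $\lambda\int_0^\infty e^{-\lambda T}t_F(T)\,dT$, where $t_F(T):=\EE[F(|\phi|);\capa(\mathcal K)\ge T]$. Karamata's Tauberian theorem \cite[Section XIII.5, Theorem 4]{Feller} states that if a monotone function $t\ge0$ has Laplace transform asymptotic to $b\lambda^{-1/2}$ as $\lambda\downarrow0$, with $b>0$, then $t(T)\sim b(\pi T)^{-1/2}$ as $T\to\infty$. Hence
\begin{equation}\label{tail}
t_F(T)\sim\nu(F)\sqrt{2/(\pi T)} .
\end{equation}
By the symmetry $\phi\mapsto-\phi$, the expectation in (b) equals $t_F(T)/t_1(T)$. This proves (b).

\smallskip
For (c) we need a crude bound on $\theta(r):=\PP(\oo\lr\partial B(r))$, which we take from \eqref{tail} by the argument of \cite{DW}. If $\oo\lr\partial B(r)$, then $\cC(\oo)$ contains a set of vertices $K=\{x_1,\dots,x_r\}$ with $|x_j|=j$. Since $G(x_j,x_k)\le C/(1+|j-k|)$, summing \eqref{equil} over $v\in K$ gives $r\le C\log(r+1)\capa(K)$. So \eqref{tail} with $F=1$ yields
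\begin{equation}\label{arm}
\theta(r)\le t_1\big(cr/\log(r+1)\big)\le Cr^{-1/3}.
\end{equation}

\textbf{Proof of (c).} Let $N:=\min_{x\in A}|x|$ be large, and put
\[
\mathsf H:=\{\oo\xleftrightarrow{\ge0}A\},\qquad n:=\lfloor N^{1/(4d)}\rfloor,\qquad\epsilon:=n^{-1/4}.
\]
Let $\cD$ be the union of $A$ and the closures of the negative clusters that meet $A$. Then (F1) applies to $\cD$; let $u$ be as in \eqref{defu}. The set $\cD\cap\{\phi<0\}$ is open, so $\phi\ge0$ on the boundary of $\cD$, and hence $u\ge0$ outside $\cD$. Consider the $\cF_\cD$-measurable events
\[
\mathsf G_0:=\{\cD\cap\Bt(n)=\emptyset\},\qquad\mathsf G:=\mathsf G_0\cap\{u(\oo)\le\epsilon\}.
\]

\emph{Step 1: $\PP(\mathsf G\mid\mathsf H)\to1$.} On $\mathsf H\setminus\mathsf G_0$, some vertex $v\in B(n)$ lies in a negative cluster meeting $A$, while $\cC(\oo)$ is positive. By Lemma \ref{lem:other} with $W=\one_{\mathsf H}$ and by \eqref{arm},
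\[
\PP(\mathsf G_0^c\mid\mathsf H)\le\sum\nolimits_{v\in B(n)}\PP(v\lr A)\le Cn^d\,\theta(N-n)\le CN^{-1/12}.
\]
Next, let $\rho$ be the hitting distribution of $\partial B(n)$ from $\oo$, and put $Z:=\sum_z\rho(z)\phi_z$. On $\mathsf G_0$ the function $u$ is harmonic on $B(n-1)$, so $u(\oo)=\sum_z\rho(z)u(z)=\EE[Z\mid\cF_\cD]$. Likewise, $G(\cdot,z)$ is harmonic on $B(n-1)$ for $z\in\partial B(n)$, so the centered Gaussian variable $Z$ has variance $\sum_z\rho(z)G(\oo,z)\le C/n$. By Markov's and Jensen's inequalities with exponent $q=16d^2$,
\[
\PP(\mathsf G_0\setminus\mathsf G)\le\epsilon^{-q}\,\EE|Z|^q\le Cn^{-q/4}\le CN^{-d}.
\]
On the other hand, $\PP(\mathsf H)\ge cN^{2-d}$, by (F3) applied to $\oo$ and a nearest point of $A$. This completes Step 1.

\emph{Step 2: the expansion on $\mathsf G$.} We claim that
\begin{equation}\label{flip}
\EE\big[F(|\phi|);\mathsf H\cap\mathsf G\big]=\EE\big[F(|\phi|)\sgn(\phi_{\oo});\mathsf G\big].
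\end{equation}
Indeed, $\mathsf G$ is determined by $|\phi|$ and the signs of the clusters meeting $A$. On $\{\oo\nlr A\}$, the sign of $\phi_{\oo}$ is fair given these data, by (F2). So this event contributes nothing to the right-hand side. On $\{\oo\lr A\}\cap\mathsf G$ we have $\oo\notin\cD$, so $\phi_{\oo}>0$ and $\mathsf H$ occurs. This proves \eqref{flip}.

Now condition on $\cF_\cD$. On $\mathsf G$, the field on $\Bt(m)$ satisfies the hypotheses of Lemma \ref{lem:linear} with $\Sigma=G_\cD$, by (F1), \eqref{green} and \eqref{harnack}. Hence \eqref{flip} becomes
\[
\EE\big[F(|\phi|);\mathsf H\cap\mathsf G\big]=\EE[u(\oo);\mathsf G]\,\big(\nu(F)+O(\epsilon)\big).
\]
The unknown factor $\EE[u(\oo);\mathsf G]$ cancels when we divide by the same identity for $F=1$. Thus $\EE[F(|\phi|)\mid\mathsf H\cap\mathsf G]\to\QQ[F]$, and (c) follows from Step 1. \qed

\subsection{Proof of Proposition \ref{prop:end}}\label{sec:end}
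Fix $m\ge1$. For $n>m$, let $\mathsf T_n$ be the event that $\{\phi\ne0\}\cap\Bt(n)$ has two distinct components, each of which meets both $B(m)$ and $\partial B(n)$.

\begin{lemma}\label{lem:twoarm}
For every $a\in B(m)$, we have $\EE[Y_n(a);\mathsf T_n]\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathsf R_n$ be the event that some two vertices of $B(m)$ lie in the same cluster but are not joined by a path in $\{\phi\ne0\}\cap\Bt(n)$. By (F4), (F3) and \eqref{green}, for large $n$,
\[
\PP(\mathsf R_n)\le\sum_{v\ne w\in B(m)}\Big[\PP(v\lr w)-\PP\big(v\lr w\text{ for }\phi^{\partial B(n)}\big)\Big]\le C(m)\,n^{2-d}.
\]
Here we used that $\arcsin$ is Lipschitz near $G(v,w)/G(\oo,\oo)<1$. By \eqref{defY}, Jensen's inequality and \eqref{cov}, we have $\|Y_n(a)\|_4\le\|X_n\|_4\le Cn^{(d-2)/2}$. So H\"older's inequality gives
\[
\EE[Y_n(a);\mathsf R_n]\le\|Y_n(a)\|_4\,\PP(\mathsf R_n)^{3/4}\le C(m)\,n^{-(d-2)/4}.
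\]
On $\mathsf T_n\setminus\mathsf R_n$, the two components lie in different clusters, and at least one of these is not $\cC(a)$. So some $v\in B(m)$ satisfies $v\nlr a$ and $v\lr\partial B(n)$. By Lemma \ref{lem:other} with $W=Y_n(a)$ and by \eqref{mass},
\[
\EE[Y_n(a);\mathsf T_n\setminus\mathsf R_n]\le|B(m)|\,\nu(1)\,\theta(n-m)\longrightarrow0.\qedhere
\]
\end{proof}

Two arms that are joined only inside $\Bt(m)$ are not covered by the lemma, so we cut the edges there. Define $\mathsf T_n'$ and $Y_n'(a)$ like $\mathsf T_n$ and $Y_n(a)$, but after deleting from $\{\phi\ne0\}$ the interiors of all edges of $\Bt(m)$. By considering the last visit to $B(m)$ of a path from $\oo$ to $\partial B(n)$, we see that
\[
Y_n(\oo)\le\sum\nolimits_{a\in B(m)}Y_n'(a).
\]
Let $\mathsf Z$ be the event that every edge of $\Bt(m)$ contains a zero of $\phi$. On $\mathsf Z$, the primed and unprimed objects coincide. Now condition on all vertex values and on all edges not in $\Bt(m)$; this determines the primed objects. The bridge on an edge $\{x,y\}$ hits zero with probability $1$ if $\phi_x\phi_y\le0$, and with probability $e^{-\phi_x\phi_y/d}$ otherwise. So the conditional probability of $\mathsf Z$ is at least
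\[
\delta:=\prod\nolimits_{\text{edges }\{x,y\}\text{ of }\Bt(m)}e^{-|\phi_x\phi_y|/d},
\]
which is a strictly positive local functional of $|\phi|$. By \eqref{defnu} and Lemma \ref{lem:twoarm},
\[
\nu(\delta\one_{\mathsf T_n'})=\EE[\delta\,Y_n(\oo);\mathsf T_n']\le\sum_{a\in B(m)}\EE[\delta\,Y_n'(a);\mathsf T_n']\le\sum_{a\in B(m)}\EE[Y_n(a);\mathsf T_n\cap\mathsf Z]\longrightarrow0 .
\]
Since $\delta>0$, it follows that
\begin{equation}\label{noarms}
\QQ\Big(\bigcap\nolimits_{n>m}\mathsf T_n'\Big)=0\qquad\text{for every }m\ge1 .
\end{equation}

Suppose that $\{\omega>0\}\setminus B(N)$ has two unbounded components. Each contains an infinite self-avoiding lattice path. Choose $m>N$ so that both paths visit $B(m)$, and keep their parts from the last visit on. These parts use no edge of $\Bt(m)$. Every path in $\{\omega>0\}$ joining them passes through $B(N)$, and so uses an edge of $\Bt(m)$. Thus $\mathsf T_n'$ occurs for all $n>m$. By \eqref{noarms}, $\QQ$-almost surely the set $\{\omega>0\}\setminus B(N)$ has at most one unbounded component, for every $N$.

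Finally, $Y_n(\oo)=0$ unless $\oo\lr\partial B(n)$. So $\QQ(\oo\lr\partial B(n))=1$ for all $n$ by \eqref{defnu}, and $\cC(\oo)$ is unbounded. Any unbounded cluster still has an unbounded component after the finite set $B(N)$ is removed. Hence $\cC(\oo)$ is the only unbounded cluster, and $\cC(\oo)\setminus B(N)$ has exactly one unbounded component. This proves Proposition \ref{prop:end}, and with it Theorems \ref{thm:main} and \ref{thm:extra}. \qed

\end{document}
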